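\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cllry}[thrm]{Corollary}
\newtheorem{lmma}[thrm]{Lemma}
\newtheorem{remk}[thrm]{Remark}
\newtheorem{exmpl}[thrm]{Example}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbe}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Singularities and small-time expansions for the transition densities of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real L\'evy process whose jumps are bounded, or whose L\'evy measure has a smooth tail. A necessary and sufficient condition is obtained for $X_t$ to have a $C^\infty$ density: the Hartman--Wintner condition has to hold along paths in the complex plane, in place of the real axis. In particular, smoothness at one time implies smoothness at all times. When the L\'evy density is smooth away from the origin, the local Fourier decay exponent of the law of $X_t$ at $x$ is shown to be exactly $tI(x/t)$, where $I$ is given by a minimax formula. The singular support is then of the form $tK$, and every closed set $K$ occurs. Finally, the L\'evy processes whose densities have small-time expansions of all orders away from the origin are characterized.
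\end{abstract}

\section{Introduction}

Likelihood inference and option pricing in L\'evy models both rest on the transition density $p_t$. The model, however, is given by a triplet $(\sigma^2,b,\nu)$, or by the exponent $\Psi$ in
\[
\widehat\mu_t(\xi):=\int e^{i\xi x}\mu_t(dx)=e^{-t\Psi(\xi)},
\]
where $\mu_t$ is the law of $X_t$. One would like to read from $\Psi$ where $p_t$ is smooth, and how it behaves as $t\to0$.

Suppose that $\nu$ has a density $s$, smooth on $\bbr\setminus\{0\}$, with
\begin{equation}\label{S}
\sup_{|x|>\delta}|s^{(k)}(x)|<\infty,\qquad k\ge0,\ \delta>0.
\end{equation}
Correcting \cite{RW}, Figueroa-L\'opez and Houdr\'e \cite{FH} proved that the tails of $X_t$ then have polynomial expansions in $t$ of every order. To expand the densities they needed a further hypothesis. We use it in the following local form: for all $k\ge0$ and $\delta>0$ there is a $t_0>0$ such that $\mu_t$ has a $C^k$ density on $\{|x|>\delta\}$ for $t\le t_0$, and
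\begin{equation}\label{B}
\sup_{0<t\le t_0}\|p_t\|_{C^k(|x|>\delta)}<\infty.
\end{equation}
They verified it for symmetric stable and certain tempered stable processes, and left the general case open. Related results under stable-like lower bounds on $\nu$ are in \cite{Le,Pi,FGH}.

Behind this lies an older question: when does $X_t$ have a smooth density at all? Hartman and Wintner \cite{HW} gave the sufficient condition
\begin{equation}\label{HW}
\lim_{\xi\to\infty}\frac{\Re\Psi(\xi)}{\log\xi}=\infty,
\end{equation}
and sufficient conditions on $\nu$ are due to Orey \cite{Or} and Kallenberg \cite{Ka}. Knopova and Schilling \cite{KS} showed that \eqref{HW} is equivalent to the existence, for all $t$, of smooth densities with \emph{integrable} derivatives. For smoothness itself \eqref{HW} is not necessary (see Section \ref{Ex}), and we know of no earlier characterization. The position and order of the singularities are known for special classes, such as the self-decomposable laws \cite{SY}.

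We answer both questions. For the second one we assume that
\begin{equation}\label{T}
\begin{gathered}
\text{for some $r>0$, the measure $\nu$ has on $\{|x|>r\}$}\\
\text{a density $s$ that is bounded with all its derivatives.}
\end{gathered}
\end{equation}
This holds under \eqref{S}. It also holds for \emph{every} process with bounded jumps, however singular $\nu$ may be. Removing the smooth tail leaves a process with bounded jumps, whose exponent $\psi$ is entire. Throughout, we write
\[
\zeta=\xi+i\eta,\qquad h:=\Re\psi,\qquad \Omega_m:=\{|\eta|\le m\log(2+|\xi|)\}.
\]
A continuous path $\Gamma:[0,\infty)\to\mathbb C$ is \emph{admissible} if it lies in some $\Omega_m$ and $\xi\to+\infty$ along it. Define
\begin{equation}\label{I}
I(v):=\sup_{\Gamma\text{ admissible}}\ \liminf_{\zeta\to\infty\text{ along }\Gamma}\ \frac{h(\zeta)-v\eta}{\log\xi}\in[0,\infty],\qquad v\in\bbr.
\end{equation}
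We measure the regularity of a finite measure $\mu$ at $x$ by
\[
\gamma(\mu,x):=\sup\big\{N\ge0:\ \widehat{\chi\mu}(\xi)=O(|\xi|^{-N})\text{ for some }\chi\in C_c^\infty\text{ equal to $1$ near }x\big\}.
\]
Our main result, Theorem \ref{Main}, states that $\inf_x\gamma(\mu_t,x)=t\inf_vI(v)$, and that under \eqref{S},
\[
\gamma(\mu_t,x)=t\,I(x/t).
\]
The inequality $\gamma\ge tI$ comes from deforming the contour of integration. The substance is the converse, which says that no cancellation can improve on the best contour. To prove it, we cut $\mu_t$ in two at a point where it is regular. Up to a small error, the Fourier transform of each half solves the same first-order differential equation as $e^{-t\psi}$. The quotient of one half by $e^{-t\psi}$ is then close to $0$ or to $1$ wherever $e^{-t\psi}$ is not small, and the contour is found between the two regions.

The sets $\Omega_m$ come from the Paley--Wiener theory of singular supports of Ehrenpreis and H\"ormander (see \cite[Theorem 7.3.8]{Ho}). That theory describes the convex hull of the singular support of a compactly supported distribution. Here the support is unbounded, and we obtain the regularity at each point.

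Section \ref{App} draws the consequences for smoothness, and Section \ref{Loc} proves the main result. In Section \ref{Exp} we show that \eqref{B} is equivalent to the existence of density expansions of all orders, and we characterize it in terms of $\psi$. Explicit forms of the criteria are given in Section \ref{Reg}, and processes with prescribed singularities are built in Section \ref{Ex}.

We note finally the limits of these results. They are one-dimensional. The smoothness criterion does not cover unbounded jumps that violate \eqref{T}, and we do not characterize absolute continuity.

\section{An application: smoothness of the transition densities}\label{App}

We begin with what the main result says about the classical problem. Recall that the singular support of $\mu_t$ is the complement of the largest open set on which $\mu_t$ has a $C^\infty$ density.

\begin{cllry}\label{Cor}
Assume \eqref{T}, and let $\kappa:=\inf_vI(v)$.
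\begin{enumerate}
\item[(i)] The following are equivalent: $X_t$ has a $C^\infty$ density for some $t>0$; it has one for all $t>0$; $\kappa=\infty$.
\item[(ii)] If $\kappa t>k+1$, then $X_t$ has a $C^k$ density. If $\kappa t<k$, it does not.
\item[(iii)] Under \eqref{S}, the singular support of $\mu_t$ is $tK$ for every $t>0$, where $K$ is the closure of $\{I<\infty\}$.
\end{enumerate}
\end{cllry}

\begin{proof}
If $\gamma(\mu_t,\cdot)>k+1$ on an open set, Fourier inversion gives a $C^k$ density there. If there is a $C^k$ density on an open set, integration by parts gives $\gamma(\mu_t,\cdot)\ge k$ there. All three statements now follow from Theorem \ref{Main}.
\end{proof}

Unlike absolute continuity (see \cite[Section 27]{Sa}), smoothness is therefore not a time-dependent property in this class. By (iii), singularities travel along straight lines issued from the origin of space-time.

\section{Local regularity of the transition distribution}\label{Loc}

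Assume \eqref{T}. Take $c\in C_c^\infty$ with $0\le c\le1$, supported in $[-a,a]$ and equal to $1$ near $[-r,r]$. Put $\bar s:=(1-c)s$ and $\lambda:=\int\bar s$. Then $X$ is the independent sum of a compound Poisson process with L\'evy density $\bar s$ and a process $X^c$ with L\'evy measure $\nu^c:=c\nu$. Writing $\mu_t^c$ for the law of $X^c_t$, we have
\begin{equation}\label{Dec}
\mu_t=e^{-\lambda t}\mu_t^c+e^{-\lambda t}\sum_{j\ge1}\frac{t^j}{j!}\,\mu_t^c*\bar s^{*j}.
\end{equation}
Since $\|\bar s^{*j}\|_{C^k}\le\lambda^{j-1}\|\bar s\|_{C^k}$, the sum is bounded in every $C^k$, uniformly for bounded $t$. In particular $\gamma(\mu_t,\cdot)=\gamma(\mu^c_t,\cdot)$.

With $b_0:=\bbe X_1^c$, the exponent of $X^c$ is
\[
\psi(\zeta)=\frac{\sigma^2}{2}\zeta^2-ib_0\zeta+\int\big(1-e^{i\zeta x}+i\zeta x\big)\nu^c(dx).
\]
Thus $h$ is harmonic, $h\ge0$ on $\bbr$, and
\begin{equation}\label{Gr}
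|\psi(\zeta)|\le C(1+|\zeta|^2)e^{a|\eta|}.
\end{equation}
A change of $c$ adds to $\psi$ a constant and the Fourier transform of a function in $C_c^\infty$. Such a transform is rapidly decreasing in each $\Omega_m$, with all its derivatives. Hence $I$ does not depend on $c$. Under \eqref{S}, we may take $a$ as small as we wish.

\begin{thrm}\label{Main}
Assume \eqref{T}, and let $t>0$. Then
\[
\inf_{x\in\bbr}\gamma(\mu_t,x)=t\inf_{v\in\bbr}I(v).
\]
If \eqref{S} holds, then $\gamma(\mu_t,x)=tI(x/t)$ for every $x\in\bbr$.
\end{thrm}

Until the proof of the theorem, $\mu$ denotes an infinitely divisible law with exponent $\psi$ and L\'evy measure $\nu$ carried by $[-a,a]$, and $F:=\widehat\mu=e^{-\psi}$.

We first record a localization estimate. The set $\{\gamma(\mu,\cdot)>N\}$ is open. If it contains a compact interval $J$, there are $k$ and $C$ such that, for all smooth $\varphi$ supported in $J$,
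\begin{equation}\label{Mult}
|\widehat{\varphi\mu}(\xi+i\eta)|\le C(1+|\xi|)^{-N}(1+|\eta|)^k\,\|\varphi\|_{C^k}\sup_{y\in\operatorname{supp}\varphi}e^{-\eta y}.
\end{equation}
Indeed, by a partition of unity it suffices to treat $\varphi$ supported where one of the cutoffs $\chi$ in the definition of $\gamma$ equals $1$. The left side is then a convolution of $\widehat{\chi\mu}$ with the transform of $\varphi(y)e^{-\eta y}$, and any integer $k>N+1$ will do.

Two lemmas on sublevel sets of $h$ are needed. The first says that such a set cannot be confined to a thin horizontal strip.

\begin{lmma}\label{Esc}
Fix $m>0$. For all large $\xi_0$, the following holds with $L:=\log\xi_0$, $0<H\le mL$ and $0\le u\le mL$. Let
\[
\mathcal R:=\{|\xi-\xi_0|\le L^3,\ |\eta|\le H\},
\]
and let $\zeta_0=\xi_0+i\eta_0\in\mathcal R$ satisfy $h(\zeta_0)\le u-1$. Then a path in $\mathcal R\cap\{h<u\}$ joins $\zeta_0$ to a horizontal side of $\mathcal R$.
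\end{lmma}

\begin{proof}
Suppose that the path component $\mathcal C$ of $\zeta_0$ in $\mathcal R\cap\{h<u\}$ meets no horizontal side. Each boundary point of $\mathcal C$ then has $h=u$ or lies on a vertical side. By \eqref{Gr}, $u-h\le e^{CL}$ on $\mathcal R$. Since $\cos1>1/2$, the maximum principle gives on $\mathcal C$
\[
u-h\le 2e^{CL}\,\frac{\cosh((\xi-\xi_0)/H)\cos(\eta/H)}{\cosh(L^3/H)}.
\]
At $\zeta_0$ this yields $1\le4e^{CL-L^2/m}$, which is false for large $L$.
\end{proof}

The second lemma replaces any control on the length of our paths. It is a simple case of Yomdin's quantitative Sard theorem \cite{Yo}, and is proved in the Appendix.

\begin{lmma}\label{Osc}
Let $\Phi$ and $P$ be entire. Let a path $\Gamma$ from $z$ to $z'$ be covered by finitely many closed unit squares $Q_j$ with sides parallel to the axes. Suppose that, for each $j$:
\begin{enumerate}
\item[(a)] $|\Phi|\le M_j$ within distance $2$ of the center of $Q_j$;
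\item[(b)] $\Re\Phi\le u_j$ on $\Gamma\cap Q_j$;
\item[(c)] $|P'|\le\delta_j$ on $Q_j\cap\{\Re\Phi\le u_j+1\}$.
\end{enumerate}
Then $|P(z')-P(z)|\le C\sum_j\delta_j\log(2+M_j)$, with an absolute constant $C$.
\end{lmma}

\begin{prop}\label{Low}
We have $\gamma(\mu,0)\ge I(0)$.
\end{prop}

\begin{proof}
Let $0<N<I(0)$. Discarding an initial arc, we find an admissible $\Gamma$ and an $m>0$ such that $\xi\ge2$, $|\eta|\le m\log\xi$ and $h\ge N\log\xi$ on $\Gamma$.

We claim that there are points $z_n\in\Gamma$, with $\Re z_n\to\infty$, such that $h\ge-1$ on the vertical segment from $\Re z_n$ to $z_n$. This is clear if $\Gamma$ meets $\bbr$ at arbitrarily large points. Otherwise we may assume that $\Gamma$ lies in one open half-plane, say the upper one. For large $\xi_0$, let $z$ be the lowest point of $\Gamma$ above $\xi_0$, and suppose that $h(\zeta_0)<-1$ at a point $\zeta_0$ between $\xi_0$ and $z$. Apply Lemma \ref{Esc} with $u=0$ and $H=(m+1)L$. The resulting path avoids $\bbr$ and $\Gamma$, where $h\ge0$, so it reaches the top of $\mathcal R$. Together with the segment $[\xi_0,\zeta_0]$, it crosses the upper half of $\mathcal R$ from bottom to top without meeting $\Gamma$. This is impossible, because an arc of $\Gamma$ crosses that half from left to right. The claim follows.

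Let $0<\varepsilon<N/m$, and take a real $\chi\in C_c^\infty(-\varepsilon,\varepsilon)$ equal to $1$ near $0$. For $\theta\ge2$,
\[
2\pi\,\widehat{\chi\mu}(\theta)=\int_\bbr G(\xi)\,d\xi,\qquad G(\zeta):=\widehat\chi(\theta-\zeta)F(\zeta),
\]
and for every $k$,
\[
|G(\zeta)|\le C_k(1+|\xi-\theta|)^{-k}e^{\varepsilon|\eta|-h(\zeta)}.
\]
Let $P$ be a primitive of $G$, and let $z_0$ be the initial point of $\Gamma$. By the claim, $P(z_n)-P(\Re z_n)\to0$. The integrals of $G$ over $(-\infty,\Re z_0]$ and over $[\Re z_0,z_0]$ are $O(\theta^{-k})$ for every $k$.

It remains to bound $P(z_n)-P(z_0)$. We use Lemma \ref{Osc} with $\Phi=-\psi$ and the squares of the integer grid. In the column $j\le\xi\le j+1$, the path meets $O(\log j)$ squares. For each of them we may take the level $-N\log j$ in (b), a bound in (a) whose logarithm is $O(\log j)$, and the bound $C_kj^{\varepsilon m-N}(1+|j-\theta|)^{-k}$ in (c). For $k>N+2$ we get, uniformly in $n$,
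\[
|P(z_n)-P(z_0)|\le C\sum_{j\ge2}\frac{j^{\varepsilon m-N}\log^2j}{(1+|j-\theta|)^{k}}\le C\,\theta^{\varepsilon m-N}\log^2\theta .
\]
Negative $\theta$ are handled by complex conjugation. Thus $\gamma(\mu,0)\ge N-\varepsilon m$, and we let $\varepsilon\to0$.
\end{proof}

We now turn to the converse.

\begin{prop}\label{Up}
Let $R>3a$ and $N>0$. If $\gamma(\mu,y)>N$ for all $|y|\le R$, then
\[
I(0)\ge N(1-3a/R).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a differential equation.} Let $Y$ have law $\mu$. We use the identity
\begin{equation}\label{Stein}
\bbe\big[(Y-b_0)g(Y)\big]=\sigma^2\,\bbe g'(Y)+\bbe\int x\big(g(Y+x)-g(Y)\big)\nu(dx),
\end{equation}
which is a form of Steutel's equation \cite{St} and of the covariance identities of \cite{HPS}. For $g(y)=e^{i\zeta y}$ it is the equation $F'=-\psi'F$. It extends to $C_c^\infty$ by Fourier inversion. Since $Y$ has all exponential moments, it then extends to smooth $g$ such that $g$ and $g'$ grow at most exponentially.

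Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,-a]$ and to $1$ on $[a,\infty)$. Put
\[
F_+:=\widehat{\chi\mu},\qquad F_-:=F-F_+,\qquad \Theta:=F_+/F.
\]
The function $\Theta$ is entire, because $F$ has no zeros. With $g(y)=\chi(y)e^{i\zeta y}$, identity \eqref{Stein} becomes $F_+'+\psi'F_+=i\mathcal E$, where
\[
\mathcal E(\zeta):=\sigma^2\,\widehat{\chi'\mu}(\zeta)+\int x^2e^{i\zeta x}\,\widehat{\varphi_x\mu}(\zeta)\,\nu(dx),\qquad \varphi_x:=\frac{\chi(\cdot+x)-\chi}{x}.
\]
For $|x|\le a$, the functions $\varphi_x$ are supported in $[-2a,2a]$ and bounded in every $C^k$. By \eqref{Mult}, for $\xi\ge1$,
\begin{equation}\label{E1}
|\Theta'(\zeta)|=|\mathcal E(\zeta)|\,e^{h(\zeta)}\le C\xi^{-N}(1+|\eta|)^ke^{3a|\eta|+h(\zeta)}.
\end{equation}

Next, split $\chi\mu$ and $(1-\chi)\mu$ by a smooth cutoff that equals $1$ on $[-R,R]$ and is supported in a slightly larger interval, on which $\gamma(\mu,\cdot)>N$. We apply \eqref{Mult} to the inner parts and the trivial bound to the outer parts. This gives
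\begin{equation}\label{E2}
|F_\pm(\zeta)|\le C\xi^{-N}(1+|\eta|)^ke^{a|\eta|}+e^{-R|\eta|}\qquad\text{if }\pm\eta\ge0.
\end{equation}

\emph{Step 2: a dichotomy.} Let $m:=N/R$, and fix $0<N'<N-3am$. For large $\xi_0$ and $L:=\log\xi_0$, consider
\[
\mathcal B:=\{|\xi-\xi_0|\le L^3+1,\ |\eta|\le mL+3,\ h\le N'L+2\}.
\]
By \eqref{E1} and \eqref{E2}, there is an $\varepsilon>0$, independent of $\xi_0$, such that on $\mathcal B$
\begin{equation}\label{E3}
|\Theta'|\le\xi_0^{-\varepsilon},\qquad
|\Theta|\le\xi_0^{-\varepsilon}\ \text{ if }\eta\ge mL,\qquad
|1-\Theta|\le\xi_0^{-\varepsilon}\ \text{ if }\eta\le-mL.
\end{equation}
For large $\xi_1$, let
\[
D:=\{\xi\ge\xi_1,\ |\eta|\le m\log\xi+1,\ h(\zeta)\le N'\log\xi\},
\]
and take $\zeta_0=\xi_0+i\eta_0\in D$. Lemma \ref{Esc}, with $H=mL+2$ and $u=N'L+1$, joins $\zeta_0$ to a point with $|\eta|=H$ by a path in $\mathcal R\cap\{h<u\}$. This path is covered by $O(L^4)$ grid squares. By Lemma \ref{Osc} with $\Phi=\psi$ and $P=\Theta$, the values of $\Theta$ at its two ends differ by $O(L^5\xi_0^{-\varepsilon})$. In view of \eqref{E3}, if $\xi_1$ is large enough,
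\[
|\Theta|\le1/4\quad\text{or}\quad|1-\Theta|\le1/4\qquad\text{at every point of }D.
\]

\emph{Step 3: the path.} In the half-plane $\xi\ge\xi_1$, consider the closed sets
\begin{align*}
A_0&:=\big(D\cap\{|\Theta|\le1/4\}\big)\cup\{\eta\ge m\log\xi+1\},\\
A_1&:=\big(D\cap\{|1-\Theta|\le1/4\}\big)\cup\{\eta\le-m\log\xi-1\}.
\end{align*}
They cover $D$, and by \eqref{E3} they are disjoint. Choose a smooth real function $f$ on the plane, equal to $0$ on $A_0$ and to $1$ on $A_1$. By Sard's theorem, some $\theta\in(0,1)$ is a regular value both of $f$ and of its restriction to the line $\xi=\xi_1$.

The set $\{f=\theta,\ \xi\ge\xi_1\}$ is closed, and is a one-dimensional manifold with boundary. Its boundary lies on that line, along which $f$ passes from $1$ to $0$, so it consists of an odd number of points. Compact components have an even number of boundary points. Hence some component is a half-line tending to infinity. It avoids $A_0\cup A_1$, so it is admissible and $h>N'\log\xi$ on it. Thus $I(0)\ge N'$.
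\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By \eqref{Dec}, we may replace $X$ by $X^c$. The law of $X_t^c-x$ has exponent $t\psi(\zeta)+ix\zeta$, whose real part is $t(h-v\eta)$ with $v=x/t$. We apply the two propositions to this law.

Proposition \ref{Low} gives $\gamma(\mu_t,x)\ge tI(x/t)$. If $0<N<\inf_y\gamma(\mu_t,y)$, then Proposition \ref{Up} applies at every $x$ and for every $R>3a$. Letting $R\to\infty$, we get $tI(v)\ge N$ for all $v$. This proves the first assertion.

Assume now \eqref{S}, and let $0<N<\gamma(\mu_t,x)$. Then $\gamma(\mu_t,\cdot)>N$ on some interval $[x-R,x+R]$. Neither $\gamma$ nor $I$ depends on the truncation, so we may let $a\to0$ in Proposition \ref{Up}. This gives $tI(x/t)\ge N$.
\end{proof}

\section{Expansions for the transition densities}\label{Exp}

Let $\mathcal L$ be the generator of $X$. It maps $C_b^{k+2}$ boundedly into $C_b^k$, and iterating Dynkin's formula gives, as in \cite{FH},
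\begin{equation}\label{Tay}
\Big|\bbe g(X_t)-\sum_{j=0}^n\frac{t^j}{j!}\mathcal L^jg(0)\Big|\le C_nt^{n+1}\|g\|_{C^{2n+2}}.
\end{equation}
The same holds for $X^c$ and its generator $\mathcal L_c$. The next result makes no prior assumption on $X$. Its growth condition resembles Ehrenpreis' condition for hyperbolic convolution equations \cite{Eh}.

\begin{thrm}\label{Expn}
For any real L\'evy process, the following are equivalent.
\begin{enumerate}
\item[(a)] The bound \eqref{B} holds for all $k\ge0$ and $\delta>0$.
\item[(b)] There are smooth functions $q_j$ on $\bbr\setminus\{0\}$, each satisfying \eqref{S}, such that for all $n,k\ge0$ and $\delta>0$,
\[
\Big\|p_t-\sum_{j=1}^n\frac{t^j}{j!}\,q_j\Big\|_{C^k(|x|>\delta)}=O(t^{n+1}),\qquad t\to0.
\]
\item[(c)] The L\'evy measure satisfies \eqref{S}, and for every $m>0$ there is a $C_m>0$ such that
\begin{equation}\label{G}
h(\zeta)\ge-C_m\log(2+|\xi|),\qquad\zeta\in\Omega_m.
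\end{equation}
\end{enumerate}
In that case $\int gq_j=\mathcal L^jg(0)$ for all $g\in C_c^\infty(\bbr\setminus\{0\})$. In particular, $q_1=s$.
\end{thrm}

\begin{proof}
Note that \eqref{G} does not depend on the truncation, and that (b) implies (a).

Assume (c), and fix $n,k,\delta$. Choose the truncation with $(n+1)a\le\delta/2$, and put $m:=2(k+2n+5)/\delta$ and
\[
R_t:=e^{-t\psi}-\sum_{j=0}^n\frac{(-t\psi)^j}{j!}.
\]
The sum is the Fourier transform of a distribution supported in $[-na,na]$. Thus, for $g\in C_c^\infty(\delta,\infty)$,
\[
\int g\,d\mu_t^c=\frac1{2\pi}\int_\bbr\widehat g(-\xi)R_t(\xi)\,d\xi.
\]
For $t\le1/C_m$ and $\zeta\in\Omega_m$, Taylor's formula, \eqref{Gr} and \eqref{G} give
\[
|R_t|\le|t\psi|^{n+1}\max(1,e^{-th})\le Ct^{n+1}(2+|\xi|)^{(n+1)(2+am)+1}.
\]
Since $\widehat g$ is rapidly decreasing in $\Omega_m$, we can move the integral to the curve $\Gamma$ given by $\eta=-m\log(2+|\xi|)$. On $\Gamma$ we have $|e^{-i\zeta x}|=(2+|\xi|)^{-mx}$. Hence $\mu_t^c$ has on $(\delta,\infty)$ the density
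\[
\frac1{2\pi}\int_\Gamma e^{-i\zeta x}R_t(\zeta)\,d\zeta .
\]
By the choice of $m$, the integrand and its first $k$ derivatives in $x$ are at most $Ct^{n+1}(2+|\xi|)^{-2}$. The half-line $(-\infty,-\delta)$ is treated with the opposite curve. So the first term in \eqref{Dec} is $O(t^{n+1})$ in $C^k(|x|>\delta)$.

The terms with $j>n$ in \eqref{Dec} also add up to $O(t^{n+1})$ in $C^k$. Each remaining term has a polynomial expansion in $C_b^k(\bbr)$, by \eqref{Tay} for $X^c$ applied to the reflected translates of $\bar s^{*j}$ and of its derivatives. This gives an expansion of $p_t$. Testing it against $g\in C_c^\infty(|x|>\delta)$ and comparing with \eqref{Tay} identifies the coefficients, which therefore do not depend on $n,k,\delta$. Thus (b) holds.

Assume now (a). Let $\varphi\in C_c^\infty(-\delta,\delta)$ be equal to $1$ near $0$, and put $\varphi_y:=\varphi(\cdot-y)$ for $|y|>2\delta$. We apply \eqref{Tay} with $n=1$ to $\varphi_y(x)e^{i\xi x}$, and use \eqref{B}. For $|\xi|\ge1$ and small $t$,
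\[
|\widehat{\varphi_y\nu}(\xi)|\le t^{-1}|\widehat{\varphi_y\mu_t}(\xi)|+Ct|\xi|^4\le C_kt^{-1}|\xi|^{-k}+Ct|\xi|^4 .
\]
Taking $t=|\xi|^{-2-k/2}$ shows that $\widehat{\varphi_y\nu}$ is rapidly decreasing, uniformly in $y$. This proves \eqref{S}. By \eqref{Dec}, the laws $\mu_t^c$ satisfy (a) as well.

To prove \eqref{G}, take $\chi\in C_c^\infty(-3a,3a)$ with $0\le\chi\le1$ and $\chi=1$ on $[-2a,2a]$. The product rule gives
\[
\mathcal L_c(\chi e^{i\zeta\cdot})(y)=e^{i\zeta y}\big(-\psi(\zeta)\chi(y)+\varphi_\zeta(y)\big),
\]
where
\[
\varphi_\zeta:=\mathcal L_c\chi+i\sigma^2\zeta\chi'+\int(e^{i\zeta x}-1)\big(\chi(\cdot+x)-\chi\big)\nu^c(dx).
\]
This function is supported in $\{a\le|y|\le4a\}$, and $\|\varphi_\zeta\|_{C^k}\le C_k(1+|\zeta|)e^{a|\eta|}$. Fix $m$, an integer $k>2+5am$, and $t_0\le1$ as in (a) for $\mu^c_t$, $k$ and $\delta=a/2$. Integrating by parts $k$ times, we find for $t\le t_0$ and all large $\zeta\in\Omega_m$ that
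\[
|\widehat{\varphi_\zeta\mu_t^c}(\zeta)|\le C|\zeta|^{1-k}e^{5a|\eta|}\le1/2 .
\]
By Dynkin's formula,
\[
e^{t_0\psi(\zeta)}\,\widehat{\chi\mu^c_{t_0}}(\zeta)=1+\int_0^{t_0}e^{t\psi(\zeta)}\,\widehat{\varphi_\zeta\mu_t^c}(\zeta)\,dt .
\]
If $h(\zeta)<0$, the right side has modulus at least $1/2$, while the left side has modulus at most $e^{t_0h(\zeta)+3a|\eta|}$. Therefore $h(\zeta)\ge-(3a|\eta|+\log2)/t_0$ for all large $\zeta\in\Omega_m$, and \eqref{G} follows.
\end{proof}

\section{Explicit conditions}\label{Reg}

We first show that power growth of the exponent is enough for the expansions. Neither symmetry nor any upper bound on $s$ or its derivatives near the origin is required. This contains the stable and tempered stable cases of \cite{FH}.

\begin{prop}
Assume \eqref{S}, and that $\Re\Psi(\xi)\ge\xi^\varepsilon$ for some $\varepsilon>0$ and all large $\xi$. Then the conditions of Theorem \ref{Expn} hold, and $I\equiv\infty$.
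\end{prop}

\begin{proof}
On $\bbr$, the function $\Psi-\psi$ is bounded. The real axis thus shows that $I\equiv\infty$. From
\[
1-e^{-\eta x}\cos\xi x-\eta x=e^{-\eta x}(1-\cos\xi x)+(1-e^{-\eta x}-\eta x),
\]
we get $h(\xi+i\eta)\ge e^{-a|\eta|}h(\xi)-C(1+\eta^2)e^{a|\eta|}$. Given $m$, choose the truncation with $2am<\varepsilon$. Then $h\ge0$ on $\Omega_m$ outside a compact set.
\end{proof}

Under a mild upper bound on $s$, both criteria can be read on the real axis. They involve the group velocity
\[
V(\xi):=-\Im\psi'(\xi)=b_0-\int x(1-\cos\xi x)\,\nu^c(dx).
\]

\begin{prop}\label{Vel}
Assume $\sigma=0$, \eqref{S}, and, for some $1<\alpha<2$,
\begin{equation}\label{R}
|s(x)|+|xs'(x)|\le C|x|^{-1-\alpha},\qquad0<|x|\le1.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] With the convention $\inf\emptyset=\infty$,
\[
I(v)=\inf\Big\{\liminf_{n\to\infty}\frac{h(\xi_n)}{\log\xi_n}:\ \xi_n\to\infty,\ V(\xi_n)\to v\Big\}.
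\]
\item[(ii)] The conditions of Theorem \ref{Expn} hold if and only if, for every $m>0$,
\[
\sup_{\xi\ge0}\Big(m|V(\xi)|-\frac{h(\xi)}{\log(2+\xi)}\Big)<\infty .
\]
\item[(iii)] This is the case if $\nu$ is symmetric, if $X$ has bounded variation, or if $\Re\Psi(\xi)/\log^\alpha\xi\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\psi''(\zeta)=\int x^2e^{i\zeta x}c(x)s(x)\,dx$. Integrating by parts on $\{|x|>1/\xi\}$ and using \eqref{R}, we get $|\psi''(\zeta)|\le C\xi^{\alpha-2}e^{a|\eta|}$ for large $\xi$. Since $a$ can be taken small, $\psi''$ decays like a power of $\xi$ in each $\Omega_m$, and this remains true for any truncation. Hence
\begin{equation}\label{Lin}
h(\xi+i\eta)=h(\xi)+\eta V(\xi)+o(1)\qquad\text{in }\Omega_m,\text{ as }\xi\to\infty.
\end{equation}
Together with $h(-\xi+i\eta)=h(\xi+i\eta)$, this gives (ii).

Let $J(v)$ be the right side in (i). An admissible path meets the line $\xi=\xi_n$ for all large $n$, so \eqref{Lin} gives $I(v)\le J(v)$. Conversely, let $0<N<J(v)$. There is an $\varepsilon>0$ such that $h(\xi)\ge N\log\xi$ whenever $\xi$ is large and $|V(\xi)-v|\le\varepsilon$. Consider the admissible path
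\[
\eta=\frac{N\log\xi}{\varepsilon}\,\max\Big\{-1,\min\Big\{1,\frac{V(\xi)-v}{\varepsilon}\Big\}\Big\}.
\]
On it, $\eta(V-v)$ is nonnegative, and is at least $N\log\xi$ when $|V-v|\ge\varepsilon$. By \eqref{Lin}, $I(v)\ge N$.

In the first two cases of (iii), $V$ is bounded. For the third, split the integral defining $V$ at $|x|=(1+h(\xi))^{-1/\alpha}$. This gives $|V|\le C(1+h^{1-1/\alpha})$, and (ii) applies.
\end{proof}

\begin{exmpl}
If, in addition, $X$ has bounded variation and drift $\beta$, then $V(\xi)\to\beta$ by the Riemann--Lebesgue lemma. So $\mu_t$ is smooth away from $\beta t$, and
\[
\gamma(\mu_t,\beta t)=t\liminf_{\xi\to\infty}\frac{\Re\Psi(\xi)}{\log\xi}.
\]
For the standard gamma process this is $t$, in agreement with the factor $x^{t-1}$ in its density.
\end{exmpl}

\section{L\'evy processes with prescribed singularities}\label{Ex}

Under the assumptions of Proposition \ref{Vel}, the singularities of $\mu_t$ can still be located anywhere.

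\begin{thrm}\label{Any}
Let $K\subset\bbr$ be closed, possibly empty. There is a L\'evy process with bounded jumps and $\sigma=0$, satisfying \eqref{S} and \eqref{R}, for which $I=0$ on $K$ and $I=\infty$ off $K$. In particular, the singular support of $\mu_t$ is $tK$ for every $t>0$. The process can be chosen so that \eqref{HW} fails and the expansions of Theorem \ref{Expn} fail. If $K$ is compact and nonempty, it can also be chosen so that these expansions hold.
\end{thrm}

\begin{proof}
Choose a sequence $(v_n)_{n\ge0}$ whose set of finite limit points is $K$, with $v_0=0$ and $d_n:=v_{n-1}-v_n\ne0$. It can always be taken unbounded, and it can be taken bounded if $K$ is compact and nonempty.

Let $U$ have mean $1$ and a smooth density supported in $[1/2,3/2]$. Given $a_n>0$, let $\nu_n$ be $\lambda_n:=|d_n|/a_n$ times the law of $\operatorname{sign}(d_n)a_nU$. Then $\int x\,\nu_n(dx)=d_n$. Put $\Lambda_n:=\lambda_1+\dots+\lambda_n$ and $\xi_n:=e^{n\Lambda_n}$. We choose the $a_n\le1/2$ successively, so small that
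\[
a_n^{1/4}\le|d_n|\le a_n^{-1/4},\qquad a_{n+1}\le\xi_n^{-4}.
\]
Since $\lambda_n\ge a_n^{-3/4}$, we have $1/a_n\le\xi_n<1/a_{n+1}$, and so $a_{n+1}\le a_n^4$. The $\nu_n$ have disjoint supports, and $\int x^2\nu_n(dx)\le Ca_n^{3/4}$. Thus $\nu:=\sum_n\nu_n$ is a L\'evy measure, and it satisfies \eqref{S} and \eqref{R} with $\alpha=5/4$. Let $X$ be the centered process with this L\'evy measure and $\sigma=0$. We take $c=1$ on $[-1,1]$, so that $\psi=\Psi$.

For $1/a_n\le\xi<1/a_{n+1}$, write
\[
V(\xi)-v_n=\sum_{j\le n}\int x\cos(\xi x)\,\nu_j(dx)-\sum_{j>n}\int x(1-\cos\xi x)\,\nu_j(dx).
\]
For $j\le n$, an integration by parts bounds the $j$th term by $C\lambda_j/\xi$. Moreover $\lambda_j\le C\int(1-\cos\xi x)\nu_j(dx)$, because $\sup_{u\ge1}|\bbe e^{iuU}|<1$. For $j>n$, we have $|x|\le3/(2\xi)$ on the support of $\nu_j$. Hence
\begin{equation}\label{V1}
|V(\xi)-v_n|\le Ch(\xi)/\xi,\qquad1/a_n\le\xi<1/a_{n+1}.
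\end{equation}
On the other hand,
\begin{equation}\label{V2}
h(\xi_n)\le2\Lambda_n+C\xi_n^2a_{n+1}^{3/4}=o(\log\xi_n).
\end{equation}
In particular, \eqref{HW} fails.

By \eqref{V1}, if $\xi\to\infty$ along a sequence on which $h(\xi)=O(\log\xi)$, all finite limit points of $V(\xi)$ lie in $K$. By \eqref{V1} and \eqref{V2}, $V(\xi_n)-v_n\to0$. Proposition \ref{Vel}(i) now gives $I=0$ on $K$ and $I=\infty$ off $K$. The criterion in Proposition \ref{Vel}(ii) holds when $(v_n)$ is bounded, by \eqref{V1}. It fails along $(\xi_n)$ when $(v_n)$ is unbounded.
\end{proof}

\begin{remk}\hfill
\begin{enumerate}
\item[(i)] With $K=\bbr$, the L\'evy density is smooth away from the origin, yet $\mu_t$ has a H\"older continuous density on no interval, at any time.

\item[(ii)] With $v_n=n$, the set $K$ is empty. So $p_t$ is $C^\infty$ for every $t>0$, although \eqref{HW} fails. Even the first-order limit $p_t/t\to s$ then fails to be uniform away from the origin. Indeed, let $t\le1$. With probability at least $e^{-\Lambda_n}$, none of $\nu_1,\dots,\nu_n$ produces a jump before time $t$. On this event, $X_t-tn$ equals an independent centered variable of variance $O(\xi_n^{-3})$. Thus, for large $n$,
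\[
\mathbb P\big(|X_t-tn|\le1/\xi_n\big)\ge e^{-\Lambda_n}/2 .
\]
Taking $t=1/n$, we get $\sup_{|x|>1/2}p_{1/n}(x)\ge\xi_ne^{-\Lambda_n}/4\to\infty$.

\item[(iii)] For the same process, let $Z$ be an independent Poisson process of rate $1$. Since $\mathbb P(Z_1=n)=e^{-1}/n!$ and $\Lambda_n\ge2^n$, the last estimate shows that the density of $X_1-Z_1$ is unbounded near $0$. By Corollary \ref{Cor}, $X_t-Z_t$ has a smooth density at no time. Thus no criterion for smoothness can depend only on the restriction of $\nu$ to a neighborhood of the origin.
\end{enumerate}
\end{remk}

\appendix
\section{Proof of Lemma \ref{Osc}}

We may assume that $P$ is not constant. Consider one square, and drop the index $j$. By Cauchy's estimates, $\Phi$ has a Taylor polynomial $q$ of degree at most $n\le C\log(2+M)$ such that $|q-\Phi|\le1/2$ on $Q$. The compact set
\[
E:=Q\cap\{\Re q\le u+1/2\}
\]
contains $\Gamma\cap Q$, and $|P'|\le\delta$ on it.

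If $q$ is constant, $E$ is empty or equal to $Q$. Otherwise, $\partial E$ lies in the union of $\partial Q$ and an algebraic curve of degree at most $n$. This curve meets all but finitely many horizontal and vertical lines in at most $n$ points, so its length in $Q$ is at most $2n$. In both cases $\partial E$ has length at most $4+2n$.

Since $P$ is an open map, $\partial P(E)\subset P(\partial E)$. A vertical line that meets the compact set $P(E)$ also meets its boundary. Therefore $\Re P(E)=\Re P(\partial E)$, and this set has Lebesgue measure at most $\delta(4+2n)$.

The set $\Re P(\Gamma)$ is an interval containing $\Re P(z)$ and $\Re P(z')$, and it is covered by the sets $\Re P(E_j)$. This bounds $|\Re P(z')-\Re P(z)|$. The same argument applied to $iP$ bounds the imaginary part. \qed

\end{document}
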